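\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
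\newcommand{\Ho}{H_{\mathrm{o}}}
\newcommand{\Hs}{H_{\mathrm{s}}}
\newcommand{\muo}{\mu_{\mathrm{o}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Syzygies of Nonnormal Nilpotent Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OO$ be a nilpotent orbit of a complex orthogonal or symplectic group. Its closure need not be normal, and the geometric method then computes only the syzygies of the normalization. We resolve the coordinate ring of $\ol\OO$ by a long exact sequence of Cohen--Macaulay modules of sections of line bundles on $\OO$ and on smaller orbits. The terms are indexed by the subsets of an explicit set of $k$ gaps in the Jordan type. This is the counterpart for nilpotent orbits of the Sam--Huang sequence for Kalman varieties. We deduce the Ext modules of the coordinate ring and its depth at every point. The minimal free resolution has length $\codim\OO+k$ and regularity $\frac12\dim\OO$, and we construct a resolution of this length from the cohomology of homogeneous bundles. A second exact sequence treats the very even orbits of the special orthogonal group.
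\end{abstract}
\maketitle

\section{Introduction}

Closures of conjugacy classes of nilpotent matrices are a basic test case for the study of equivariant free resolutions. For the general linear group they are normal \cite{KP79}, and the geometric method expresses their syzygies through the cohomology of homogeneous bundles \cite[Chapter~8]{Wey}. For orthogonal and symplectic groups normality can fail \cite{KP82}, and the method then sees only the normalization.

Sam \cite{Sam} proposed Kalman varieties as an easier model for this difficulty. He conjectured, and Huang \cite{Hua} proved, that their coordinate rings are resolved by normalizations of Kalman varieties. With nilpotent orbits again as motivation, Gondi, Kumar, and Pal \cite{GKP} introduce Kalman varieties of types B, C, and D and conjecture similar sequences. In this paper we construct such a sequence for the orthogonal and symplectic nilpotent orbit closures themselves.

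Let $V$ be a complex vector space with a nondegenerate symmetric or alternating form. Let $G=\bO(V)$ or $\Sp(V)$ be its isometry group, $\g$ the Lie algebra, and $A=\Sym(\g^*)$. We call an integer $j\ge0$ \textbf{orthogonal} if $j$ is even and $G=\bO(V)$, or if $j$ is odd and $G=\Sp(V)$. The other integers are \textbf{symplectic}. For $X\in\g$ the form $\langle v,X^jw\rangle$ is symmetric or alternating accordingly.

Fix a nilpotent $G$-orbit $\OO\subset\g$ of Jordan type $\lambda$, dimension $2d$, and codimension $c$. Put $R=\bC[\ol\OO]$, and let $n_j$ be the rank of $X^j$ for $X\in\OO$. A \textbf{gap} is a pair $(q,p)$ of orthogonal integers $q<p$ that are consecutive elements of the set $\{0,\lambda_1,\lambda_2,\dots\}$. Let $\sG$ be the set of gaps and $k=|\sG|$. For $I\subseteq\sG$, the locus
\begin{equation}\label{eq:OI}
\{X\in\ol\OO \mid \rank X^j\le n_j-2 \text{ whenever } q<j<p \text{ for some } (q,p)\in I\}
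\end{equation}
is the closure of an orbit $\OO_I$ of dimension $2d-2|I|$ (Lemma~\ref{l:OI}). On any nilpotent orbit, and for $u$ orthogonal, let $\sD_u$ be the line bundle with fiber $\det(V/\ker X^u)$ at $X$. Define
\[
\sL_I=\bigotimes_{(q,p)\in I}\sD_q\otimes\sD_p,\qquad
M_I=\rH^0(\OO_I,\sL_I),\qquad M^r=\bigoplus_{|I|=r}M_I .
\]
Each $M_I$ is a graded Cohen--Macaulay $A$-module, and $M^0=\bC[\OO]$ is the normalization of $R$.

\begin{theorem}[Theorem~\ref{t:les}]\label{t:intro}
There is an exact sequence of graded $G$-equivariant $A$-modules
\[
0\to R\to M^0\to M^1\to\dots\to M^k\to0 .
\]
\end{theorem}

The sequence determines the length and the regularity of the minimal free resolution. Write $\omega_A$ for the canonical module of $A$.

\begin{theorem}[Theorem~\ref{t:ext}]
We have $\Ext^{c+r}_A(R,\omega_A)\cong M^r(r-d)$ for $0\le r\le k$, and all other Ext modules vanish. The ring $R$ has projective dimension $c+k$ and regularity $d$. The depth of $\ol\OO$ at a point $X$ is
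\[
2d-\#\{\gamma\in\sG\mid X\in\ol{\OO}_{\{\gamma\}}\}.
\]
\end{theorem}

The geometric method applies to every $M_I$, so we also obtain a free resolution of $R$ of optimal length whose terms are cohomology groups on flag varieties (Corollary~\ref{c:res}). It is not minimal in general, and we do not determine the individual Betti numbers. We do not treat the exceptional Lie algebras.

An orbit of $\bO(V)$ is an orbit of $\SO(V)$ unless it is very even, meaning that all parts of $\lambda$ are even. A very even orbit has two components $\OO^\pm$, and $k$ is the number of distinct parts of $\lambda$. The closure of one component needs a different exact sequence, which gives the following.

\begin{theorem}[Theorem~\ref{t:even}]
The ring $\bC[\ol{\OO^+}]$ has regularity $d$. Its projective dimension is $c+k+1$ if some part of $\lambda$ other than the largest occurs more than twice. Otherwise it is $c$ for $k\le2$ and $c+k$ for $k\ge3$.
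\end{theorem}

\medskip

Our approach starts from the Kraft--Procesi description of $\ol\OO$ as a Hamiltonian reduction by a product of symplectic and orthogonal groups. Reducing by the symplectic groups first gives a product of square-zero orbit closures. Some of these factors have two components, and we take the tensor product of their Mayer--Vietoris sequences. We then reduce by the orthogonal groups. Their moment map is not flat on all the terms, so we keep its Koszul complex. The homology of Littlewood complexes, computed by Sam, Snowden, and Weyman \cite{SSW}, shows that most terms cancel and that the others are again reductions of Kraft--Procesi type. A normality theorem (Theorem~\ref{t:normal}) identifies these with the $M_I$.

\medskip

Kraft and Procesi \cite{KP82} proved that $\ol\OO$ is normal exactly when $k=0$; the gaps are their minimal degenerations of type $e$. They also decided the normality of $\ol{\OO^+}$ apart from one family, which Sommers \cite{Som} settled. The theorems above recover these criteria. Hinich \cite{Hin} and Panyushev \cite{Pan} showed that the normalizations are Gorenstein with rational singularities, and Broer \cite{Bro} treated covers of orbits.

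The closest earlier work on the nonnormal rings concerns their characters. Barbasch and Wong \cite{BW} determine $R$ as a $G$-module from the composition factors of Brylinski's quantization of the Kraft--Procesi construction. In low rank, Hanany and Kalveks \cite{HK} write the Hilbert series of $R$ as that of its normalization minus a twisted series attached to a smaller orbit. This is the numerical form of Theorem~\ref{t:intro} for $k=1$. The reducible square-zero factors are the ``two cones'' of \cite{FH}. We know of no earlier determination of the depth, projective dimension, or regularity for general nonnormal orbit closures.

\subsection*{Outline}
\begin{enumerate}
\item[\S\ref{s:prelim}] We state the known results that we use and draw some direct consequences.
\item[\S\ref{s:red}] We define reduction of modules and compute it at one orthogonal group (Lemma~\ref{l:local}).
\item[\S\ref{s:geom}] We describe the orbits $\OO_I$ and prove the normality theorem (Theorem~\ref{t:normal}).
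\item[\S\ref{s:les}] We construct the exact sequence (Theorem~\ref{t:les}).
\item[\S\ref{s:syz}] We compute the homological invariants (Theorem~\ref{t:ext}), build the free resolution (Corollary~\ref{c:res}), and give examples.
\item[\S\ref{s:even}] We treat the very even orbits (Theorem~\ref{t:even}).
\end{enumerate}

\section{Preliminaries}\label{s:prelim}

The ground field is $\bC$. Gradings take values in $\frac12\mathbf Z$. We write $\bS_\nu$ for Schur functors and $\bS_{[\nu]}$ for irreducible representations of symplectic groups.

\subsection{Nilpotent orbits and their double covers}
For a sequence $\bn=(n_0,n_1,\dots)$ and $j\ge1$, put
\[
m_j=n_{j-1}-2n_j+n_{j+1}.
\]
For the rank sequence of a nilpotent matrix, this is the number of Jordan blocks of size $j$. Call a sequence of nonnegative integers \textbf{admissible} if it is eventually zero, $n_0=\dim V$, and $n_j$ is even and $m_j\ge0$ for every symplectic $j\ge1$. The nilpotent $G$-orbits correspond, through their rank sequences, to the admissible sequences with $m_j\ge0$ for all $j\ge1$. The closure order is the termwise order \cite[Chapters~5 and~6]{CM}.

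Let $\sL$ be a tensor product of bundles $\sD_u$ on $\OO$. The forms $\langle v,X^uw\rangle$ on $V/\ker X^u$ trivialize $\sL^2$. This defines a double cover $\widehat\OO$, possibly disconnected, with $\bC[\widehat\OO]=\bC[\OO]\oplus\rH^0(\OO,\sL)$. We grade this ring by lifting the Euler vector field. The square of a section of degree $a$ is a function of degree $2a$, so all degrees are nonnegative.

\begin{proposition}\label{p:CM}
The $A$-module $M=\rH^0(\OO,\sL)$ is finitely generated and Cohen--Macaulay with support $\ol\OO$, and $\Ext^c_A(M,\omega_A)\cong M(-d)$.
\end{proposition}
\begin{proof}
The variety $\Spec\bC[\widehat\OO]$ is finite over $\ol\OO$ and has rational singularities \cite[Corollary~6.3]{Bro}. The complement of $\widehat\OO$ in it has codimension at least $2$. So its canonical module is freely generated by the $d$-th power of the Kirillov--Kostant form. This generator has degree $d$ and is invariant under $G$ and the covering involution. Now take the parts on which the involution acts by $-1$.
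\end{proof}

\subsection{The Kraft--Procesi construction}
Let $\bn$ be admissible. Choose spaces $V_j$ of dimension $n_j$, orthogonal or symplectic according to $j$, with $V_0=V$. The product of the isometry groups of the $V_j$, $j\ge1$, is $H=\Hs\times\Ho$, where $\Hs$ collects the symplectic factors and $\Ho$ the full orthogonal groups. It acts on
\[
Q=\bigoplus_{j\ge1}\Hom(V_{j-1},V_j).
\]
For $(X_j)\in Q$ define adjoints by $\langle X_jv,w\rangle=\langle v,X_j^*w\rangle$, so that $X_j^{**}=-X_j$. The moment map $\mu$ has components
\[
\mu_j=X_jX_j^*-X_{j+1}^*X_{j+1}\qquad(j\ge1).
\]
Let $Z=\mu^{-1}(0)$ and define $\Theta\colon Z\to\g$ by $X=X_1^*X_1$. The entries of the $X_j$ have degree $\frac12$. Put $\Pi_j=X_j\cdots X_1$. On $Z$ we have
\begin{equation}\label{eq:path}
\Pi_j^*\Pi_j=X^j,
\end{equation}
and in particular $\rank X^j\le n_j$.

\begin{theorem}[{\cite[\S5]{KP82}}]\label{t:KP}
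If $\bn$ is the rank sequence of $\OO$, then the coordinates of $\mu$ form a regular sequence, $Z$ is reduced, and $\Theta$ identifies $\bC[Z]^H$ with $\bC[\ol\OO]$.
\end{theorem}

Over $X\in\OO$, equation \eqref{eq:path} shows that $\Pi_j$ identifies $V_j$ with $V/\ker X^j$ and its form. So $\Theta^{-1}(\OO)\to\OO$ is a principal $H$-bundle, and the character $\det V_u$ gives the line bundle $\sD_u$. It follows that $\dim\OO$ equals
\[
\delta(\bn):=\dim Q-2\dim H .
\]

\begin{lemma}\label{l:dim}
For every admissible $\bn$ and every nilpotent orbit $\OO'\subset\g$,
\[
\dim\Theta^{-1}(\OO')\le\dim Q-\dim H-\tfrac12\big(\delta(\bn)-\dim\OO'\big).
\]
\end{lemma}
\begin{proof}
On $Z$ every $X_j^*X_j$ is nilpotent, by descending induction on $j$. Kraft and Procesi show that such maps $X_j$ form finitely many orbits $\Omega_j$ under the isometry groups of $V_{j-1}$ and $V_j$, and that
\[
2\dim\Omega_j\le n_{j-1}n_j+\dim\OO^{(j-1)}+\dim\OO^{(j)},
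\]
where $\OO^{(j-1)}$ and $\OO^{(j)}$ are the orbits of $X_j^*X_j$ and $X_jX_j^*$ \cite[\S\S6--7]{KP82}. Fix the $\Omega_j$, with $\OO^{(0)}=\OO'$, and choose $X,X_1,X_2,\dots$ in turn. The resulting stratum of $Z$ has dimension
\[
\dim\OO'+\sum_{j\ge1}\big(\dim\Omega_j-\dim\OO^{(j-1)}\big)\le\tfrac12(\dim Q+\dim\OO').\qedhere
\]
\end{proof}

\subsection{Square-zero orbits}
Let $E$ be an orthogonal space and $W$ a symplectic space of dimension $n$, with $2n\le\dim E$. Let $B(E,n)$ be the coordinate ring of $\{Y\in\so(E)\mid Y^2=0,\ \rank Y\le n\}$. Apply Theorem~\ref{t:KP} to this orbit closure. It says that the equations $T^*T=0$ on $\Hom(W,E)$ form a regular sequence, and that the $\Sp(W)$-invariants of the quotient ring are $B(E,n)$, with $Y=TT^*$. Hence $\dim B(E,n)=n(\dim E-n-1)$.

\begin{proposition}\label{p:square}
If $2n<\dim E$, then $B=B(E,n)$ is normal and Cohen--Macaulay. If $2n=\dim E>0$, then $\Spec B$ has two components, both normal and Cohen--Macaulay. Their coordinate rings $B^\pm$ fit into an $\bO(E)$-equivariant exact sequence
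\[
0\to B\to B^+\times B^-\to B(E,n-2)\otimes\det E\to0 .
\]
\end{proposition}
\begin{proof}
Each component is the birational image of $\bigwedge^2\mathscr R$, where $\mathscr R$ is the tautological bundle on a component of the Grassmannian of isotropic $n$-planes. It is therefore normal and Cohen--Macaulay \cite{Kem,Hes}. By Borel--Weil, its coordinate ring is the sum of the $\SO(E)$-modules of highest weights $(\nu_1,\nu_1,\dots,\nu_{n/2},\nu_{n/2})$, over all partitions $\nu$ with at most $n/2$ parts. When $2n=\dim E$, the last entry changes sign on the second component.

The coordinate ring of the scheme-theoretic intersection is a quotient of both $B^+$ and $B^-$. So it contains only summands with $\nu_{n/2}=0$. It surjects onto $B(E,n-2)$, which contains all of these, so the two rings agree. The displayed sequence is the Mayer--Vietoris sequence. The twist by $\det E$ appears because a reflection exchanges the components.
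\end{proof}

\subsection{Littlewood complexes}
Now let $E$ be symplectic of dimension $2f$ and let $W$ be orthogonal. Let $K(W)$ be the Koszul complex over $\bC[\Hom(W,E)]$ of the map $T\mapsto T^*T\in\so(W)$. Through $TT^*$ it is a complex of $\bC[\mathfrak{sp}(E)]$-modules. For a nondegenerate subspace $W'\subseteq W$, restricting to the maps that vanish on $(W')^\perp$ gives a morphism $K(W)\to K(W')$. It is $\bC[\mathfrak{sp}(E)]$-linear and $\Sp(E)$-equivariant.

\begin{proposition}\label{p:litt}
\begin{enumerate}
\item[(a)] If $\dim W=f+1$, then $(K(W)\otimes\det W)^{\bO(W)}$ is exact.
\item[(b)] If $\dim W\in\{f+1,f+2\}$ and $\dim W'=f$, then $K(W)^{\bO(W)}\to K(W')^{\bO(W')}$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\dim W\le f+2$, \cite[Theorem~3.6]{SSW} gives
\[
\rH_0(K(W))=\bigoplus_{\ell(\nu)\le f}\bS_\nu W\otimes\bS_{[\nu]}E,\qquad
\rH_1(K(W))=\bigoplus_{\ell(\nu)=f}\bS_{(\nu,1,1)}W\otimes\bS_{[\nu]}E,
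\]
and no other homology. Note that $\rH_1=0$ unless $\dim W=f+2$. The space $(\bS_\nu W)^{\bO(W)}$ is a line if all parts of $\nu$ are even, and is zero otherwise. The character $\det W$ occurs in $\bS_\nu W$ only if $\nu$ has $\dim W$ parts, all odd. This proves (a), and shows that $\rH_1$ has no invariants.

In (b), the two rings of invariants in $\rH_0$ therefore have the same Hilbert series. Both are generated by the entries of $TT^*$, by the first fundamental theorem of invariant theory. So the map between them is surjective, hence bijective.
\end{proof}

\section{Modules defined by Hamiltonian reduction}\label{s:red}

\subsection{Reduction by the symplectic groups}
Let $\bn$ be admissible. For $j\ge1$ put
\[
E_j=V_{j-1}\oplus V_{j+1},\qquad T_j=(X_j^*,X_{j+1})\colon V_j\to E_j,\qquad Y_j=T_jT_j^* .
\]
Then $\mu_j=-T_j^*T_j$. The diagonal blocks of $Y_j$ are $-X_j^*X_j$ and $X_{j+1}X_{j+1}^*$, and one off-diagonal block is $-X_{j+1}X_j$. In particular, $X$ and the other $\mu_i$ involve $T_j$ only through $Y_j$.

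For symplectic $j\ge1$ let $B_j=B(E_j,n_j)$, which is defined because $m_j\ge0$. If $V$ is symplectic, let $B_0=\bC[\Hom(V,V_1)]$. Imposing $\mu_j=0$ for all symplectic $j\ge1$ and taking $\Hs$-invariants gives the ring
\[
\cB=\bigotimes_{j\text{ symplectic}}B_j .
\]

Call a symplectic $j\ge1$ \textbf{split} if $m_j=0$ and $n_j>0$. For split $j$, let $\wt B_j=B_j^+\times B_j^-$ and $C_j=\wt B_j/B_j$. By Proposition~\ref{p:square},
\begin{equation}\label{eq:C}
C_j\cong B(E_j,n_j-2)\otimes\det V_{j-1}\otimes\det V_{j+1}.
\end{equation}
For the other symplectic $j$ let $\wt B_j=B_j$. The ring $\wt\cB=\bigotimes_j\wt B_j$ is Cohen--Macaulay, equidimensional, and finite over $\cB$.

\subsection{Reduction by the orthogonal groups}
The remaining part $\muo$ of the moment map has coordinates in $\cB$. For a graded $(G\times\Ho)$-equivariant $\cB$-module $N$, let
\[
\bK(N)=\Big(N\otimes\textstyle\bigwedge^\bullet\mathrm{Lie}(\Ho)^*\Big)^{\Ho}
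\]
be the invariant part of the Koszul complex of $\muo$. This is an exact functor to complexes of graded $G$-equivariant $A$-modules. We write $\simeq$ for quasi-isomorphism.

If $\mu$ is a regular sequence, then $\muo$ is a regular sequence on $\cB$, since taking $\Hs$-invariants is exact. So for the rank sequence of $\OO$, Theorem~\ref{t:KP} gives $\bK(\cB)\simeq R$.

\begin{lemma}\label{l:local}
Let $u\ge1$ be orthogonal and let $N=B_{u-1}\otimes B_{u+1}\otimes N'$. Here $N'$ is an equivariant module over the remaining factors of $\cB$ on which $\bO(V_u)$ acts trivially.
\begin{enumerate}
\item[(a)] If $m_u=-2$, then $\bK(N\otimes\det V_u)$ is exact.
\item[(b)] Suppose that $m_u\in\{-2,-4\}$, and that replacing $n_u$ by $n_u+m_u/2$ keeps the sequence admissible. Then this replacement, with $N'$ unchanged, preserves $\bK(N)$ up to quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
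Replace $B_{u\pm1}$ by the $\Sp(V_{u\pm1})$-invariants of the Koszul complex of $\mu_{u\pm1}$; the factor $B_0$ needs no replacement. The coordinates on $\Hom(V_u,E_u)$ together with the Koszul generators for $\mu_u$ form the complex $K(V_u)$, with $f=n_u+m_u/2$. The group $\bO(V_u)$ acts only on this tensor factor. The remaining differentials and the ring $A$ act on it through $Y_u\in\mathfrak{sp}(E_u)$. So we may take $\bO(V_u)$-invariants first and apply Proposition~\ref{p:litt}.
\end{proof}

Part (b) is an analogue of the reflection isomorphisms between quiver varieties.

\begin{corollary}\label{c:moves}
Let $u$ and $N'$ be as in Lemma~\ref{l:local}, with $m_u=0$. Write $\{u-1,u+1\}=\{j,j'\}$ and suppose that $j$ is split.
\begin{enumerate}
\item[(a)] The map $\bK(B_j\otimes B_{j'}\otimes N')\to\bK(\wt B_j\otimes B_{j'}\otimes N')$ is a quasi-isomorphism.
\item[(b)] If $j'$ is also split, then $\bK(C_j\otimes\wt B_{j'}\otimes N')\to\bK(C_j\otimes C_{j'}\otimes N')$ is a quasi-isomorphism.
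\end{enumerate}
\end{corollary}
\begin{proof}
The cokernel in (a) and the kernel in (b) both equal $\bK(C_j\otimes B_{j'}\otimes N')$. Lowering $n_j$ by $2$ gives an admissible sequence with $m_u=-2$. By \eqref{eq:C}, Lemma~\ref{l:local}(a) for that sequence shows that this complex is exact.
\end{proof}

\section{Geometric properties of the reduction}\label{s:geom}

From now on $\bn$ is the rank sequence of $\OO$.

\subsection{Degenerations and dimension}
An \textbf{edge} is a pair $\{u,j\}$ of consecutive nonnegative integers, with $u$ orthogonal and $j$ symplectic. We have $\delta(\bn)=\sum_{j\ge1}n_j(n_{j-1}-n_j\pm1)$, with the sign $+$ for orthogonal $j$. Let $\bn-\mathbf a$ be another admissible sequence. Since $a_0=0$ and every positive integer lies on two edges, expanding gives
\begin{equation}\label{eq:codim}
\delta(\bn)-\delta(\bn-\mathbf a)=\sum_{j\ge1}m_ja_j+\sum_{\text{edges }\{u,j\}}\frac{(a_u-a_j)(a_u-a_j+1)}2 .
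\end{equation}
The term of an edge is nonnegative, and it vanishes exactly when $a_j-a_u\in\{0,1\}$.

Call two gaps \textbf{linked} if they have a common endpoint $u$ with $m_u=2$. For $I\subseteq\sG$, put $a_j=2$ if $j$ lies strictly inside a gap of $I$. Put $a_j=1$ if $j$ is the common endpoint of two linked gaps of $I$, and $a_j=0$ otherwise. Let $\bn^I=\bn-\mathbf a$.

\begin{lemma}\label{l:OI}
The sequence $\bn^I$ is the rank sequence of an orbit $\OO_I$ of dimension $2d-2|I|$, whose closure is \eqref{eq:OI}. For $(q,p)\in I$, the integers $q+1$ and $p-1$ are parts of its Jordan type, and no part lies strictly between them.
\end{lemma}
\begin{proof}
Inside a gap $(q,p)$ we have $n_j\ge m_p\ge2$. Lowering these $n_j$ by $2$ subtracts $2$ from $m_p$, and also from $m_q$ if $q>0$. It adds $2$ to $m_{q+1}$ and $2$ to $m_{p-1}$. After doing this for all gaps of $I$, the only negative multiplicities are $m_u=-2$ at common endpoints of linked gaps. Lowering such an $n_u$ by $1$ makes $m_u=0$. It also subtracts $1$ from each of $m_{u\pm1}$, which had gained $2$ from that side. So $\bn^I$ is a rank sequence with the stated parts.

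In \eqref{eq:codim}, an end $u$ of a gap of $I$ with $a_u=0$ contributes $1$ through the edge leading into that gap. An end with $a_u=1$ contributes $m_ua_u=2$, and it belongs to two gaps. All other terms vanish, so the total is $2|I|$.

Finally, rank sequences are convex. At the common endpoint $u$ of two linked gaps of $I$, the conditions in \eqref{eq:OI} therefore give $2\rank X^u\le n_{u-1}+n_{u+1}-4=2n_u-2$. So they define $\ol\OO_I$.
\end{proof}

\begin{lemma}\label{l:two}
Let $X\in\ol\OO$ lie in an orbit of dimension at least $2d-2$, and put $a_j=n_j-\rank X^j$. If $j$ is symplectic and not split, then $a_j=0$. If $u$ is orthogonal and $a_u\ge2$, then $a_u=2$ and $u-1$ is split.
\end{lemma}
\begin{proof}
Assume $\mathbf a\ne0$, and consider a maximal interval on which $a_j>0$. Since $a_j$ is even for symplectic $j$, each of the two edges leaving this interval contributes at least $1$ to \eqref{eq:codim}. The total is $2$. Hence there is only one such interval, these two edges contribute exactly $1$, and all other terms vanish.

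It follows that $m_j=0$ on the interval, that $a_j=1$ at an orthogonal end, and that $a_j=2$ at a symplectic end. Moving along the interval, we find $a_j=2$ at each symplectic $j$ and $a_u\in\{1,2\}$ at each orthogonal $u$. Both claims follow, since an orthogonal $u$ with $a_u=2$ is not an end.
\end{proof}

\subsection{Normality}
Let $Z'\subset\Spec\cB$ and $\wt Z\subset\Spec\wt\cB$ be the zero schemes of $\muo$. Then $Z'=Z/\!/\Hs$, and $\wt Z\to Z'$ is finite and surjective.

\begin{theorem}\label{t:normal}
The scheme $\wt Z$ is normal. For every finite set $U$ of orthogonal integers,
\[
\bK\Big(\wt\cB\otimes\bigotimes_{u\in U}\det V_u\Big)\simeq\rH^0\Big(\OO,\bigotimes_{u\in U}\sD_u\Big).
\]
\end{theorem}
\begin{proof}
We have $\dim\wt Z=\dim Z'=\dim\cB-\dim\Ho$. As $\wt\cB$ is Cohen--Macaulay and equidimensional, so is $\wt Z$, and the Koszul complex of $\muo$ on $\wt\cB$ resolves $\bC[\wt Z]$. For normality it suffices to show that $\wt Z$ is smooth in codimension one. We first discard two kinds of closed subsets of $Z'$, each of dimension at most $\dim Z'-2$.

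The first is the preimage of the orbits of dimension at most $2d-4$. Suppose that it had a component of dimension at least $\dim Z'-1$. Near its generic point, this component would be the zero set of one function on $Z'$. Since $Z\to Z'$ is surjective, its preimage in $Z$ would have codimension at most $1$. This contradicts Lemma~\ref{l:dim}.

The second is the locus $\rank Y_j<n_j$, for a split $j$. This is the scheme $Z'$ of the sequence $\bn'$ obtained by lowering $n_j$ by $2$. By \eqref{eq:codim}, $\delta(\bn')=2d-2$. For $\bn'$ the image of $\Theta$ lies in $\ol\OO\setminus\OO$, where all orbits have dimension at most $2d-2$. By Lemma~\ref{l:dim}, the moment map for $\bn'$ is a regular sequence. Passing to $\bn'$ lowers $\dim\cB$ by $2$ and does not change $\Ho$. So the locus has dimension $\dim Z'-2$.

Let $z$ be a remaining point of $Z'$. Lift it to $Z$, let $X$ be its image in $\g$, and define $a_j$ as in Lemma~\ref{l:two}. If $j\ge1$ is symplectic and not split, then $a_j=0$. By \eqref{eq:path}, $X_j$ is surjective, so $T_j$ is injective. Hence $\rank Y_j=n_j$ for all symplectic $j\ge1$. Near $z$, therefore, $\Spec\wt\cB=\Spec\cB$ is a product of adjoint orbits and, if $V$ is symplectic, the space $\Hom(V,V_1)$. This is a symplectic manifold, and $\muo$ is a moment map on it. So $\muo$ is a submersion at $z$ provided that no nonzero $\zeta=(\zeta_u)\in\mathrm{Lie}(\Ho)$ fixes $z$.

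Suppose that such a $\zeta$ exists. Put $\zeta_0=0$ and take $u$ minimal with $\zeta_u\ne0$. The map $\Pi_u$ is $\Hs$-invariant, so it depends only on $z$, and thus $\zeta_u\Pi_u=0$. A nonzero element of $\so(V_u)$ has rank at least $2$, so
\[
\rank X^u\le\rank\Pi_u\le n_u-2 .
\]
By Lemma~\ref{l:two}, both inequalities are equalities and $u-1$ is split. By \eqref{eq:path}, the image of $\Pi_u$ is then nondegenerate. So $\zeta_u$ is a nonzero skew operator on the nondegenerate plane perpendicular to this image, extended by zero. It has a nonzero eigenvalue of multiplicity one.

Since $\zeta_{u-2}=0$, the operator $0\oplus\zeta_u$ on $E_{u-1}$ commutes with $Y_{u-1}$. Thus $Y_{u-1}$ preserves both the corresponding eigenline and the sum of the other eigenspaces, and has a Jordan block of size $1$. But $Y_{u-1}$ has square zero and rank $\frac12\dim E_{u-1}$, so all its blocks have size $2$. This contradiction proves that $\wt Z$ is normal.

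By Lemma~\ref{l:dim}, the preimage of $\OO$ is dense in $Z$, hence in $Z'$ and in $\wt Z$. Over $\OO$ the scheme $\wt Z=Z'$ is a principal $\Ho$-bundle. A section of $\bigotimes_{u\in U}\sD_u$ is thus a semi-invariant function $\varphi$ on a dense open subset of $\wt Z$. Its square lies in $\bC[\OO]$, which is integral over $R$. By normality $\varphi$ extends to $\wt Z$, which proves the second claim.
\end{proof}

\section{Exact sequence of coordinate rings}\label{s:les}

Each gap $(q,p)$ contains the split integer $q+1$. For $I\subseteq\sG$ define
\[
\cP=\bigotimes_{(q,p)\in\sG}B_{q+1}\otimes\bigotimes_{\text{other }j}\wt B_j,\qquad
N_I=\bigotimes_{(q,p)\in I}C_{q+1}\otimes\bigotimes_{\text{other }j}\wt B_j,
\]
and let $\chi_I=\bigotimes_{(q,p)\in I}\det V_q\otimes\det V_p$. Note that $N_\varnothing=\wt\cB$.

\begin{lemma}\label{l:P}
The inclusion $\cB\subseteq\cP$ induces a quasi-isomorphism. Hence $\bK(\cP)\simeq R$.
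\end{lemma}
\begin{proof}
Every split $j$ lies strictly between consecutive elements $q<p$ of $\{0,\lambda_1,\lambda_2,\dots\}$, and $m_u=0$ for $q<u<p$. We replace $B_j$ by $\wt B_j$ one factor at a time, using Corollary~\ref{c:moves}(a).

If $q$ is symplectic, treat the split integers between $q$ and $p$ in decreasing order, with $j'=j-2$. If $q$ is orthogonal and $p$ is symplectic, treat them in increasing order, with $j'=j+2$. If $(q,p)$ is a gap, treat $j=p-1,p-3,\dots,q+3$ in this order, with $j'=j-2$. At every step the factor at $j'$ is still $B_{j'}$, so the corollary applies.
\end{proof}

In the next statement, nonempty $J$ will be needed only in \S\ref{s:even}.

\begin{proposition}\label{p:terms}
Let $J\subseteq I\subseteq\sG$. If some gap of $J$ is linked to a gap of $I\setminus J$, then $\bK(N_I\otimes\chi_J)$ is exact. Otherwise
\[
\bK(N_I\otimes\chi_J)\simeq\rH^0(\OO_I,\sL_{I\setminus J}).
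\]
\end{proposition}
\begin{proof}
First, for each $(q,p)\in I$, use Corollary~\ref{c:moves}(b) to replace $\wt B_{j'}$ by $C_{j'}$ for $j'=q+3,q+5,\dots,p-1$ in turn. The characters in \eqref{eq:C} multiply over the gap to $\det V_q\otimes\det V_p$. So the module now belongs to the sequence in which $n_j$ is lowered by $2$ at every symplectic $j$ inside a gap of $I$. Its factors are the rings $B_j$ of the new sequence at these $j$, the rings $\wt B_j$ elsewhere, and the character $\chi_{I\setminus J}$.

In the new sequence $m_u=-4$ at each orthogonal $u$ strictly inside a gap of $I$, and $\chi_{I\setminus J}$ is trivial on $\bO(V_u)$. Also $m_u=-2$ at the common endpoint $u$ of two linked gaps of $I$. If exactly one of these two gaps lies in $J$, then $\chi_{I\setminus J}$ restricts to $\det V_u$, and the complex is exact by Lemma~\ref{l:local}(a).

Suppose that this never happens. Then $\chi_{I\setminus J}$ is trivial on $\bO(V_u)$ for all the $u$ just listed, and we apply Lemma~\ref{l:local}(b) at each of them. The final sequence is $\bn^I$. The intermediate sequences have the same symplectic entries as $\bn^I$ and weakly larger orthogonal entries, so they are admissible.

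Outside the gaps of $I$, the split integers and the rings $\wt B_j$ are the same for $\bn$ and $\bn^I$. Inside $(q,p)\in I$, the split integers of $\bn^I$ are $p-3,p-5,\dots,q+3$, by Lemma~\ref{l:OI}. We replace $B_j$ by $\wt B_j$ in this order, using Corollary~\ref{c:moves}(a) with $j'=j-2$. The result is $\bK(\wt\cB\otimes\chi_{I\setminus J})$ for the sequence $\bn^I$. Theorem~\ref{t:normal}, applied to $\OO_I$, completes the proof.
\end{proof}

\begin{theorem}\label{t:les}
There is an exact sequence $0\to R\to M^0\to\dots\to M^k\to0$ of graded $G$-equivariant $A$-modules.
\end{theorem}
\begin{proof}
Take the tensor product over $\bC$ of the complexes $\wt B_{q+1}\to C_{q+1}$, one for each gap, and of the remaining $\wt B_j$. This gives an exact sequence
\[
0\to\cP\to N_\varnothing\to\bigoplus_{|I|=1}N_I\to\dots\to N_\sG\to0 .
\]
Apply the exact functor $\bK$. We have $\bK(\cP)\simeq R$ by Lemma~\ref{l:P} and $\bK(N_I)\simeq M_I$ by Proposition~\ref{p:terms}. All these complexes have homology only in degree zero, so the sequence of their zeroth homology modules is exact.
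\end{proof}

\section{Free resolutions and syzygies}\label{s:syz}

\subsection{Depth, projective dimension, and regularity}

\begin{lemma}\label{l:ext}
Let $0\to N\to N^0\to\dots\to N^s\to0$ be an exact sequence of $A$-modules. Suppose that $\Ext^i_A(N^r,\omega_A)=0$ for $i\ne c_r$, where $c_{r+1}\ge c_r+2$. Then $\Ext_A^{c_r-r}(N,\omega_A)\cong\Ext_A^{c_r}(N^r,\omega_A)$ for each $r$, and all other $\Ext_A^i(N,\omega_A)$ vanish.
\end{lemma}
\begin{proof}
By induction on $s$, the claim holds for $N'=N^0/N$. In particular $\Ext^i_A(N',\omega_A)=0$ for $i\le c_0+1$. The long exact sequence now identifies $\Ext^i_A(N,\omega_A)$ with $\Ext^i_A(N^0,\omega_A)$ for $i\le c_0$, and with $\Ext^{i+1}_A(N',\omega_A)$ for $i>c_0$.
\end{proof}

\begin{theorem}\label{t:ext}
We have $\Ext^{c+r}_A(R,\omega_A)\cong M^r(r-d)$ for $0\le r\le k$, and all other $\Ext^i_A(R,\omega_A)$ vanish. The ring $R$ has projective dimension $c+k$ and regularity $d$. Its depth at $X\in\ol\OO$ is $2d-\#\{\gamma\in\sG\mid X\in\ol\OO_{\{\gamma\}}\}$.
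\end{theorem}
\begin{proof}
By Proposition~\ref{p:CM} and Lemma~\ref{l:OI}, the only nonzero Ext module of $M^r$ is $\Ext^{c+2r}_A(M^r,\omega_A)\cong M^r(r-d)$. Lemma~\ref{l:ext} gives the first claim.

The projective dimension of $R$ at $X$ is therefore $c+r$, where $r$ is maximal such that $X$ lies in the support of $M^r$. The support of $M_I$ is $\ol\OO_I$. By \eqref{eq:OI}, it contains $X$ exactly when $X\in\ol\OO_{\{\gamma\}}$ for all $\gamma\in I$. This gives the depth, by the Auslander--Buchsbaum formula. Taking $X=0$ gives the projective dimension.

Let $\mathfrak m\subset A$ be the ideal of the origin. By local duality, $\rH^{2d-r}_{\mathfrak m}(R)$ is the graded dual of $M^r(r-d)$, so it vanishes in degrees above $r-d$. For $r=0$ it is nonzero in degree $-d$. The regularity is the largest $i+a$ with $\rH^i_{\mathfrak m}(R)_a\ne0$, and this is $d$.
\end{proof}

\subsection{The geometric method}
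It remains to resolve modules of the form $M=\rH^0(\OO,\sL)$, where $\OO$ is any orbit and $\sL=\bigotimes_{u\in U}\sD_u$. We use a double cover of the Jacobson--Morozov resolution. Related covers appear in \cite{Gra}, and we follow the strategy that Graham, Larson, and San Miguel Malaney \cite{GLS} use in type A.

An $\mathfrak{sl}_2$-triple through $X\in\OO$ gives gradings $V=\bigoplus V(i)$ and $\g=\bigoplus\g_i$, with $X\in\g_2$. Let $P\subseteq G$ be the stabilizer of the filtration $V({\ge}i)$, and put $w_u=\dim V(-u)$. The resolution is $G\times_P\g_{\ge2}\to\ol\OO$.

The reductive centralizer of $X$ has a factor $\bO(m_j)$ for each symplectic $j\ge1$, and its other factors are symplectic groups. It acts on both $\det(V/\ker X^u)$ and $\det V(-u)$ by the product of the determinants of the factors $\bO(m_j)$ with $j>u$. Hence $\sD_u\cong\sD_{u-2}$ when $m_{u-1}=w_{u-2}-w_u$ is zero. So we may assume that
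\begin{equation}\label{eq:red}
w_u<w_{u-2}\quad\text{for all }u\in U\text{ with }u\ge2 .
\end{equation}
For $x\in\g_{\ge2}$, let $f_u(x)$ be the determinant of the form $\langle v,x^uw\rangle$ on $V(-u)$. Put $f=\prod_{u\in U}f_u$ and $e=\frac12\deg f=\frac12\sum_{u\in U}uw_u$.

\begin{lemma}\label{l:klt}
The hypersurface $y^2=f$ in $\g_{\ge2}\times\bC$ is normal with rational singularities.
\end{lemma}
\begin{proof}
It suffices to show that the pair $(\g_{\ge2},\frac12\operatorname{div}f)$ is klt, which means that $|f|^{-1}$ is locally integrable. Indeed, $f$ is then squarefree and the double cover is klt, so it has rational singularities \cite[\S\S3 and~11]{Kol}.

Let $\Delta_1,\dots,\Delta_m$ be the leading principal minors of a generic symmetric $m\times m$ matrix $S=(s_{ab})$, and let $F=\prod_i\Delta_i$. We claim that $\frac12\operatorname{div}F$ is klt. Give $s_{ab}$ the weight $(a-b)^2$. The term of largest weight in $\Delta_i$ is its antidiagonal term. So the initial form of $s_{11}F$ is a monomial with all exponents at most $2$. By semicontinuity of log canonical thresholds \cite[\S8]{Kol}, $\frac12\operatorname{div}(s_{11}F)$ is log canonical at the origin, and hence everywhere by homogeneity. Every non-klt center of $\frac12\operatorname{div}F$ therefore meets the open set $s_{11}\ne0$. On that set, $F$ is a unit times the analogous product for the Schur complement of $s_{11}$. The claim follows by induction on $m$.

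Now let $u_0\in\{0,1\}$ be the least orthogonal integer. The function $f$ depends only on the components $\phi_u\colon V(-u)\to V(2-u)$ of $x$, for orthogonal $u\ge2$, and on the symmetric form $S=\langle v,x^{u_0}w\rangle$ on $V(-u_0)$. Up to sign, $f_u$ is the determinant of the pullback of $S$ to $V(-u)$. The $\phi_u$ are arbitrary linear maps, and $S$ is arbitrary if $u_0=1$. It suffices to show that $|f|^{-1}$ has finite expectation when the $\phi_u$ and $S$ are independent Gaussians, with distributions invariant under unitary changes of basis. For $u_0=0$ this reduction uses Fubini's theorem and the equivalence of all nondegenerate forms.

Apply the QR decomposition to the $\phi_u$ in decreasing order of $u$, absorbing each unitary factor into the next map and the last one into $S$. Then $S$ is still Gaussian and each $\phi_u$ is upper triangular. Its diagonal entry $r_{u,a}$ is distributed as the length of a Gaussian vector in $\bC^{w_{u-2}-a+1}$. These entries and $S$ are independent, and
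\[
|f|=\prod_{v\in U}|\Delta_{w_v}(S)|\cdot\prod_{u,a}r_{u,a}^{2b(u,a)},\qquad
b(u,a)=\#\{v\in U\mid v\ge u,\ w_v\ge a\}.
\]
By \eqref{eq:red}, the $w_v$ with $v\in U$ are distinct. So the reciprocal of the first product has finite expectation, by the claim and homogeneity. Also $w_v<w_{u-2}$ for $v\in U$ with $v\ge u$, so $b(u,a)<w_{u-2}-a+1$. This is exactly the condition for $r_{u,a}^{-2b(u,a)}$ to have finite expectation.
\end{proof}

Let $\xi$ and $\sA$ be the homogeneous bundles on $G/P$ with fibers $(\g/\g_{\ge2})^*$ and $\bigotimes_{u\in U}\det\big(V({\ge}{-u})/V({>}{-u})\big)$.

\begin{proposition}\label{p:geom}
The minimal free resolution of $M$ has terms
\[
\bF_i(M)=\bigoplus_{j\ge0}\rH^j\Big(G/P,\textstyle\bigwedge^{i+j}\xi\otimes\sA\Big)\otimes A(-i-j-e).
\]
\end{proposition}
\begin{proof}
The function $f$ defines a section of $\sA^{-2}$ on $G\times_P\g_{\ge2}$, and hence a double cover with structure sheaf $\mathscr O\oplus\sA$. Over $\OO$ this cover is $\widehat\OO$. It has rational singularities by Lemma~\ref{l:klt}. It is proper and birational over $\Spec\bC[\widehat\OO]$, which also has rational singularities. So the pullback of $\sA$ to $G\times_P\g_{\ge2}$ has no higher cohomology, and its sections form $M$. Sections that are constant along the fibers have degree $e$. Under this vanishing, the displayed formula is the conclusion of the geometric method \cite[Theorem~5.1.2]{Wey}.
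\end{proof}

Iterated mapping cones applied to Theorem~\ref{t:les} now give the following.

\begin{corollary}\label{c:res}
The ring $R$ is quasi-isomorphic to an equivariant complex of graded free $A$-modules with terms
\[
\bF_i=\bigoplus_{I\subseteq\sG}\bF_{i+|I|}(M_I),
\]
where each summand is given by Proposition~\ref{p:geom}. This complex is the direct sum of the minimal free resolution of $R$ and a contractible complex, and it vanishes for $i>c+k$.
\end{corollary}

\begin{example}
Let $\lambda=(3,3,1,1)$ in $\mathfrak{sp}_8$, so $c=14$ and $d=11$. The only gap is $(1,3)$, and $\OO_\sG$ has type $(2^4)$. Borel--Weil on the Lagrangian Grassmannian gives $M^1=\bigoplus_{\ell(\nu)\le4}\bS_{[2\nu+(1^4)]}V$. By Cartan multiplication, this module is generated by $\bS_{[1^4]}V$, which lies in degree $2$. The minimal free resolution of $R$ thus has length $15$ and regularity $11$, and its last term is $\bS_{[1^4]}V\otimes A(-24)$.
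\end{example}

\begin{example}
Let $\lambda=(5,5,3,3,1,1)$ in $\mathfrak{sp}_{18}$, so $c=41$ and $d=65$. The gaps $(1,3)$ and $(3,5)$ are linked. The two summands of $M^1$ come from the orbits $(5^2,2^4)$ and $(4^4,1^2)$, and $M^2$ comes from $(4^3,2^3)$. The minimal free resolution has length $43$ and regularity $65$.
\end{example}

\section{Very even orbit closures}\label{s:even}

Suppose that $G=\bO(V)$ and that all parts of $\lambda$ are even, so $\OO=\OO^+\sqcup\OO^-$. For $r\ge2$ put
\[
M_+^r=\bigoplus_{\{I,J\}}\rH^0(\OO_{I\cup J},\sL_I).
\]
The sum is over unordered pairs of disjoint nonempty subsets of $\sG$ such that $|I|+|J|=r$ and no gap of $I$ is linked to a gap of $J$. The proof below shows that exchanging $I$ and $J$ gives an isomorphic summand.

\begin{theorem}\label{t:even}
Let $R^+=\bC[\ol{\OO^+}]$. There is an exact sequence of graded $\SO(V)$-equivariant $A$-modules
\[
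0\to R^+\to\bC[\OO^+]\to M^2_+\to\dots\to M^k_+\to0 .
\]
We have $\Ext^c_A(R^+,\omega_A)\cong\bC[\OO^+](-d)$ and $\Ext^{c+r+1}_A(R^+,\omega_A)\cong M^r_+(r-d)$ for $r\ge2$, and all other Ext modules vanish. The regularity of $R^+$ is $d$. Its projective dimension is $c+k+1$ if some part of $\lambda$ other than the largest occurs more than twice. Otherwise it is $c$ for $k\le2$ and $c+k$ for $k\ge3$.
\end{theorem}
\begin{proof}
Every odd $j<\lambda_1$ is split and lies in a gap. Let $s_j=(1,-1)\in\wt B_j$, so that $\wt B_j=B_j+s_jB_j$, and let $\sigma=\prod_js_j$. The element $\sigma$ transforms by $\bigotimes_j\det E_j=\det V$. It is therefore an $\Ho$-invariant function with $\sigma^2=1$ that takes opposite values on $\OO^+$ and $\OO^-$. We may assume that $\sigma=1$ on $\OO^+$. Inside $\bC[\OO]$ we have $R+\sigma R=R^+\times\bC[\ol{\OO^-}]$.

For $I,J\subseteq\sG$, let $N_{I,J}$ be the following quotient of $\wt\cB$. For each gap $\gamma=(q,p)$, divide the factor $\wt B_{q+1}$ by $B_{q+1}$ if $\gamma\in I$, and by $s_{q+1}B_{q+1}$ if $\gamma\in J$. If $I\cap J\ne\varnothing$, then $N_{I,J}=0$. Otherwise, multiplying by the $s_j$ for all $j$ in the gaps of $J$ gives $N_{I,J}\cong N_{I\cup J}\otimes\chi_J$.

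With the usual signs, the $N_{I,J}$ for nonempty $I$ and $J$ form a double complex. We claim that its total complex fits into an exact sequence
\begin{equation}\label{eq:even}
0\to\cP+\sigma\cP\to\wt\cB\to\bigoplus_{|I|+|J|=2}N_{I,J}\to\bigoplus_{|I|+|J|=3}N_{I,J}\to\cdots .
\end{equation}
Choose a basis of each $\wt B_j$ that contains bases of $B_j$ and $s_jB_j$. As a complex of vector spaces, \eqref{eq:even} is a direct sum over the tensor products of basis vectors. For one such product, let $\Sigma$ be the set of gaps $(q,p)$ whose factor at $q+1$ is not in $B_{q+1}$. Define $\Sigma'$ in the same way using $s_{q+1}B_{q+1}$. The product survives in $N_{I,J}$ exactly when $I\subseteq\Sigma$ and $J\subseteq\Sigma'$. It lies in $\cP+\sigma\cP$ exactly when $\Sigma$ or $\Sigma'$ is empty. When both are nonempty, its part of the double complex is the tensor product of the cochain complexes of two simplices, which resolves $\bC$. This proves the claim.

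Apply $\bK$ to \eqref{eq:even}. By Proposition~\ref{p:terms}, every term after the first gives a complex with homology only in degree zero. So $\bK(\cP+\sigma\cP)$ is quasi-isomorphic to
\begin{equation}\label{eq:even2}
\bC[\OO]\to\bigoplus_{|I|+|J|=2}\rH_0\bK(N_{I,J})\to\bigoplus_{|I|+|J|=3}\rH_0\bK(N_{I,J})\to\cdots .
\end{equation}
The complex $\bK(\cP+\sigma\cP)$ lies in cohomological degrees $\le0$, while \eqref{eq:even2} lies in degrees $\ge0$. Hence \eqref{eq:even2} has cohomology only at its first term. This cohomology is the image of $\rH_0\bK(\cP+\sigma\cP)$ in $\bC[\OO]$. By Lemma~\ref{l:P} and the right exactness of $\rH_0\bK$, it equals $R+\sigma R$.

Multiplication by $\sigma$ maps $N_{I,J}$ to $N_{J,I}$. With the sign $(-1)^{(|I|-1)(|J|-1)}$ on this summand, it defines an involution of \eqref{eq:even2}. The invariants of $R+\sigma R$ and $\bC[\OO]$ are $R^+$ and $\bC[\OO^+]$. Those of the later terms are the $M^r_+$, by Proposition~\ref{p:terms}. This is the required sequence.

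The Ext modules follow from Proposition~\ref{p:CM} and Lemma~\ref{l:ext}. By local duality, as in Theorem~\ref{t:ext}, $\bC[\OO^+]$ contributes $d$ to the regularity and each $M^r_+$ contributes at most $d-1$.

The projective dimension is $c+r+1$ for the largest $r$ with $M^r_+\ne0$, and it is $c$ if there is no such $r$. The gaps form a chain, and the common endpoints of adjacent gaps are the distinct parts of $\lambda$ other than the largest. If two adjacent gaps are not linked, cutting the chain between them gives $M^k_+\ne0$. If all adjacent gaps are linked, then $I$ and $J$ must be separated by a gap belonging to neither. This is impossible for $k\le2$, and for $k\ge3$ the largest possible $r$ is $k-1$.
\end{proof}

\end{document}
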